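\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DSpec}{DSpec}

\begin{document}

\title[Threshold graphs and Gram matrices]{A Gram matrix with at most four distinct eigenvalues for every threshold graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Allem, Hoppen, Lazzarin, Sibemberg and Tura: for every threshold graph $G$ and every real $\lambda\neq 0$, some symmetric matrix with graph $G$ has all its eigenvalues in $\{-\lambda,0,\lambda,2\lambda\}$. The matrix is a shifted and scaled Gram matrix, given by a closed formula. The proof uses no induction, and its only computation is a telescoping sum.
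\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$, let $S(G)$ be the set of real symmetric matrices, indexed by the vertices of $G$, in which an off-diagonal entry is nonzero exactly when the two corresponding vertices are adjacent. The diagonal is unrestricted. We write $\Spec(M)$ for the multiset of eigenvalues of $M$ and $\DSpec(M)$ for the underlying set, and we put
$$q(G)=\min\{|\DSpec(M)| \colon M\in S(G)\}.$$
Basic results on this parameter may be found in Ahmadi et al.~\cite{Ahmadi} and in the monograph of Hogben, Lin and Shader~\cite{HLS}.

This note deals with the threshold graphs of Chv\'atal and Hammer~\cite{CH}. Fallat and Mojallal~\cite{FM} determined $q(G)$ for several families of these graphs, including one with $q(G)=4$. Allem, Hoppen, Lazzarin, Sibemberg and Tura~\cite{AHLST} then showed that no larger value occurs.

\begin{theorem}[\cite{AHLST}]\label{thm:main}
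For every threshold graph $G$ and every real number $\lambda\neq0$, some matrix $M\in S(G)$ satisfies $\DSpec(M)\subseteq\{-\lambda,0,\lambda,2\lambda\}$. Hence $q(G)\leq 4$.
\end{theorem}

We know of three earlier proofs, each an induction with a strengthened hypothesis. The original one~\cite{AHLST} passes through a sequence of reduced weighted graphs and distinguishes four residues modulo $4$. Allem, F\"urer, Hoppen, Sibemberg and Trevisan~\cite{AFHST} prove the statement for all cographs. They add one twin vertex at a time, keep the diagonal in $\{0,\lambda\}$, and check a basis of eigenvectors in each of four cases. Breen, Fallat and Parenteau~\cite{BFP} obtain any four prescribed eigenvalues. They add one dominating vertex at a time while maintaining a nowhere-zero eigenvector, using earlier theorems on bordered matrices and on such eigenvectors.

The proof below writes the matrix down at once. It needs no induction and no eigenvectors, and it treats all threshold graphs with at least one edge in the same way. We take $M=\lambda(X^TX-I)$ for a nonnegative matrix $X$, and we read off the spectrum from that of $I+J/m$, where $J$ is the $m\times m$ all-ones matrix. The only tool is the following standard fact \cite[Theorem 1.3.22]{HJ}, valid for every real matrix $A$:
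\begin{equation}\label{eq:swap}
A^TA \text{ and } AA^T \text{ have the same nonzero eigenvalues, with multiplicities.}
\end{equation}

The closest earlier work in method is that of Fallat and Mojallal~\cite[Sections 2, 4 and 5]{FM}. The idea of applying \eqref{eq:swap} to a weighted vertex-clique incidence matrix of a threshold graph is theirs, and our $X$ is the transpose of such a matrix. For particular graphs, such as those with binary sequence $0101\cdots01$, they choose the weights so that $XX^T$ is a combination of $I$ and $J$. What we add is a choice of weights that works for every threshold graph. The independent vertices receive an orthonormal basis, which merely shifts the spectrum of $XX^T$. The form $I+J/m$ is imposed instead on the inner products of the vectors used for the clique.

The paper is arranged in the following way. Section~\ref{sec:rep} describes threshold graphs by intersecting sets, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:alg} lists the entries and the spectrum of the matrix, and Section~\ref{sec:final} has some closing remarks. The last two sections are not needed for the proof.

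\section{Representation of Threshold Graphs}\label{sec:rep}

A threshold graph $G$ with vertices $v_1,\ldots,v_n$ is given by a binary sequence $(b_1b_2\cdots b_n)$ with $b_1=0$: for $i<j$, the vertices $v_i$ and $v_j$ are adjacent if and only if $b_j=1$. We do not assume that $G$ is connected.

Let $u_1,\ldots,u_s$ be the vertices labelled $0$, in order. They form an independent set, and the vertices labelled $1$ form a clique. The \emph{level} of a vertex $v$ labelled $1$ is the number $d\geq1$ of zeros that precede it, so that $v$ is adjacent to $u_j$ if and only if $j\leq d$. Define
$$\sigma(u_j)=\{j\},\qquad \sigma(v)=\{1,\ldots,d\}\ \text{ if $v$ has level $d$}.$$
It follows that, for any two distinct vertices $v$ and $w$,
\begin{equation}\label{eq:meet}
v \text{ and } w \text{ are adjacent}\iff \sigma(v)\cap\sigma(w)\neq\emptyset .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

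The \emph{support} of a vector is the set of positions of its nonzero entries. We need vectors with nested supports whose pairwise inner products are all equal. These are the rows of the Cholesky factor of $I+J/c$, a classical relative of the Helmert matrices~\cite{Lancaster}.

\begin{lemma}\label{lem:vectors}
For every $c>0$, there are nonnegative vectors $t_1,\ldots,t_s\in\mathbb{R}^s$ such that $t_d$ has support $\{1,\ldots,d\}$, and
$$t_d^Tt_d=1+\frac1c,\qquad t_d^Tt_e=\frac1c\quad(d\neq e).$$
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:t}
\alpha_j=\frac{1}{\sqrt{(c+j-1)(c+j)}},\qquad
t_d=\bigl(\alpha_1,\ldots,\alpha_{d-1},\,(c+d)\alpha_d,\,0,\ldots,0\bigr)^T .
\end{equation}
Since $\alpha_j^2=\frac1{c+j-1}-\frac1{c+j}$, we have $\sum_{j<d}\alpha_j^2=\frac1c-\frac1{c+d-1}$. The $d$-th coordinate adds $\frac{c+d}{c+d-1}$ to this sum in $t_d^Tt_d$, and it adds $\frac{1}{c+d-1}$ in $t_d^Tt_e$ for $e>d$.
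\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has no edges, take $M=0$. Otherwise, let $D$ be the set of levels that occur, let $m=|D|\geq 1$, and let $k_d$ be the number of vertices of level $d$. Take the vectors $t_d$ of Lemma~\ref{lem:vectors} with $c=m$. Let $X$ be the $s\times n$ matrix with columns
$$x_{u_j}=\mathbf{e}_j,\qquad x_v=\frac{t_d}{\sqrt{k_d}}\ \text{ if $v$ has level $d$},$$
where $\mathbf{e}_1,\ldots,\mathbf{e}_s$ is the standard basis of $\mathbb{R}^s$, and set
$$M=\lambda\,(X^TX-I).$$

Each column $x_v$ is nonnegative and has support $\sigma(v)$. So $x_v^Tx_w\neq0$ exactly when $\sigma(v)$ meets $\sigma(w)$, and \eqref{eq:meet} gives $M\in S(G)$.

Let $T$ be the $s\times m$ matrix with columns $t_d$, $d\in D$. Then
$$XX^T=\sum_{v\in V(G)} x_vx_v^T=I+\sum_{d\in D}t_dt_d^T=I+TT^T,\qquad T^TT=I+\frac1mJ .$$
The eigenvalues of $J/m$ lie in $\{0,1\}$, so those of $T^TT$ lie in $\{1,2\}$. By \eqref{eq:swap}, those of $TT^T$ lie in $\{0,1,2\}$, so those of $XX^T$ lie in $\{1,2,3\}$. By \eqref{eq:swap} again, those of $X^TX$ lie in $\{0,1,2,3\}$. Therefore $\DSpec(M)\subseteq\{-\lambda,0,\lambda,2\lambda\}$.
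\end{proof}

As observed in~\cite{AHLST}, direct sums of such matrices give the following.

\begin{corollary}
Every disjoint union $G$ of threshold graphs satisfies $q(G)\leq4$.
\end{corollary}

\section{Algorithm}\label{sec:alg}

Suppose that $G$ has an edge. To produce $M$, count the numbers $k_d$ and $m$ from the binary sequence, take $t_d$ from \eqref{eq:t} with $c=m$, and fill in the symmetric matrix by
$$M_{u_iu_j}=0,\qquad M_{u_jv}=\frac{\lambda\,(t_d)_j}{\sqrt{k_d}},\qquad
M_{vw}=\lambda\left(\frac{\delta_{de}+1/m}{\sqrt{k_dk_e}}-\delta_{vw}\right).$$
Here $v$ and $w$ have levels $d$ and $e$, and $\delta$ is the Kronecker symbol. For $\lambda>0$, every edge receives a positive weight. The matrices $T^TT$, $TT^T$ and $X^TX$ have orders $m$, $s$ and $n$, so keeping track of multiplicities in the proof gives
\begin{equation}\label{eq:spec}
\Spec(M)=\{(-\lambda)^{[n-s]},\,0^{[s-m]},\,\lambda^{[m-1]},\,(2\lambda)^{[1]}\}.
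\end{equation}

\begin{example}
For the sequence $(001110011)$, we have $n=9$, $s=4$, $D=\{2,4\}$, $m=2$, $k_2=3$ and $k_4=2$. The two vectors used for the clique are
$$t_2=\left(\tfrac1{\sqrt6},\tfrac4{\sqrt{12}},0,0\right)^T,\qquad
t_4=\left(\tfrac1{\sqrt6},\tfrac1{\sqrt{12}},\tfrac1{\sqrt{20}},\tfrac6{\sqrt{30}}\right)^T.$$
Both have squared length $3/2$, and their inner product is $1/2$. By \eqref{eq:spec}, the spectrum of $M$ is $\{(-\lambda)^{[5]},0^{[2]},\lambda,2\lambda\}$.
\end{example}

\section{Final Remarks}\label{sec:final}

The same proof places the spectrum inside any set of four real numbers $\mu_1<\mu_2<\mu_3<\mu_4$. For a threshold graph with an edge, apply Lemma~\ref{lem:vectors} with $c=m(\mu_3-\mu_2)/(\mu_4-\mu_3)$, and multiply the columns of $X$ that belong to the clique by $\sqrt{\rho}$, where $\rho=(\mu_3-\mu_2)/(\mu_2-\mu_1)$. Then $XX^T=I+\rho\,TT^T$, so the eigenvalues of $X^TX$ are among $0$, $1$, $1+\rho$ and $1+\rho(1+m/c)$. Thus $\mu_1I+(\mu_2-\mu_1)X^TX$ lies in $S(G)$ and has spectrum
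$$\{\mu_1^{[n-s]},\,\mu_2^{[s-m]},\,\mu_3^{[m-1]},\,\mu_4^{[1]}\}.$$
That the four values may be chosen freely was first proved in~\cite{BFP}, where all four are attained for every connected threshold graph on at least four vertices. The explicit matrix above attains all four when $1<m<s$.

Our argument relies on the partition of the vertices into a clique and an independent set. It does not give the extension to cographs proved in~\cite{AFHST}.

\end{document}
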